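\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[A criterion for ambient Lipschitz equivalence]{A criterion for ambient Lipschitz equivalence of real singularities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what must be added to a topological equivalence of two semialgebraic germs in $\R^n$ to obtain an ambient Lipschitz equivalence. Call a horn essential if the limit of the germ, rescaled along this horn and taken modulo translations, is not a topological cone. We prove that two germs are semialgebraically ambient Lipschitz equivalent if and only if they are related by a semialgebraic ambient homeomorphism preserving the orders of contact with essential horns. There is no restriction on the dimension, the codimension or the singularities, and the same criterion holds for outer equivalence. We also characterize the outer bi-Lipschitz maps that extend to the ambient space, and the semialgebraic sets that are bi-Lipschitz homeomorphic to polyhedra.
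\end{abstract}

\maketitle

\section{Introduction}

A germ of a closed semialgebraic set in $\R^n$ may be considered up to homeomorphisms of $\R^n$, up to bi-Lipschitz homeomorphisms of the set with its outer metric, or up to bi-Lipschitz homeomorphisms of $\R^n$. Fernandes and Jelonek asked whether the first two equivalences together imply the third. Birbrair and Gabrielov \cite{BG} showed that they do not, already for surfaces in $\R^3$ and $\R^4$. Some of their examples are distinguished by Sampaio's theorem on tangent cones \cite{S}, and others by a surgery on a ``bridge'' formed by two nearby sheets. With Brandenbursky \cite{BBG}, they found all of knot theory inside one outer and one topological class. They also conjectured in \cite{BG} that the answer is positive for normally embedded surfaces. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} disproved this by means of ``microknots'', which occur even in polynomial images of the plane \cite{BMN}. Positive answers are known for normally embedded H\"older triangles and horns in $\R^3$ (Birbrair and Medeiros \cite{BMe}), and for $k$-dimensional sets when $n\ge 2k+2$ (Birbrair, Fernandes and Jelonek \cite{BFJ}).

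The question behind these results is what the complete obstruction is. We answer it for arbitrary closed semialgebraic germs. Throughout the paper, homeomorphisms and isotopies are semialgebraic.

Magnify a germ $X$ by the factor $t^{-\beta}$ around the point $\gamma(t)$ of an arc, let $t\to0$, and divide the limit by the largest linear space of translations preserving it. If the resulting pair (space, set) is not homeomorphic to a cone, we call the $\beta$-horn around $\gamma$ essential. Bridges and microknots give essential horns. The main result, Theorem \ref{thm:main}, says that essential horns carry all the obstructions: \emph{two germs in $\R^n$ are ambient Lipschitz equivalent if and only if there is an ambient homeomorphism between them that preserves the orders of contact of arcs with essential horns}. Outer equivalence is not assumed. No estimate is required inside the horns, or along the strata where the singularities are conical. The same theorem holds for outer equivalence. It therefore applies to inner equivalence too, after a normal embedding \cite{BMo}.

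We prove two further results. By Theorem \ref{thm:ext}, \emph{an outer bi-Lipschitz map $X\to Y$ extends to a bi-Lipschitz homeomorphism of $(\R^n,0)$ if and only if it extends to a homeomorphism that preserves the distances to the points of $X$ up to a bounded factor}. Thus the question of Fernandes and Jelonek has a positive answer exactly when the two given equivalences can be chosen compatible in this sense. By Theorem \ref{thm:poly}, \emph{a compact semialgebraic set is bi-Lipschitz homeomorphic to a polyhedron if and only if it has no essential horns}. As an application, the answer to the question is positive in codimension at least three for all germs that are outer equivalent to polyhedral cones.

The idea of correcting a homeomorphism within a bounded hyperbolic distance comes from Sullivan \cite{Su} and Tukia and V\"ais\"al\"a \cite{TV}. Their theory requires uniform continuity and excludes dimension four, where it fails \cite{DS}. We have neither restriction, because our topological input is the semialgebraic Hauptvermutung of Shiota and Yokoi \cite{SY}. The metric input is Valette's regular vector theorem \cite{V1,V2}, and Section \ref{sec:slices} adapts his proof of bi-Lipschitz triviality. Following Halupczok and Yin \cite{HY}, we obtain uniform estimates by working in a non-archimedean field.

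\section{Examples of essential horns}

A \emph{system} $\bE=(E;X_1,\dots,X_p)$ is a closed semialgebraic set $E\subset\R^N$ with closed semialgebraic subsets $X_i$, its \emph{members}. Homeomorphisms and isotopies of systems respect the members. The ambient geometry of $X\subset\R^n$ is that of the system $(\R^n;X)$, and its outer geometry is that of the system $(X)$. A \emph{model} is a system of finite unions of convex polyhedral cones with vertex $0$. Members may be empty.

A \emph{horn} of a germ $(\bE,0)$ is a pair $(\gamma,r)$, where $\gamma(t)\in E$ and $r(t)>0$ are semialgebraic and tend to $0$ as $t\to0^+$. Its \emph{zoom} is the system
\[
\bZ=\lim_{t\to0^+}\frac{\bE-\gamma(t)}{r(t)} .
\]
Let $V$ be the largest linear space of translations preserving $\bZ$. The zoom is \emph{conical} if the \emph{reduced zoom} $\bZ/V$ is homeomorphic to a model. Otherwise the horn is \emph{essential}.

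A homeomorphism $h$ of germs \emph{respects} the horn $(\gamma,r)$ if
\begin{equation}\label{eq:respect}
|h\gamma(t)-h\gamma'(t)|+r(t)\approx|\gamma(t)-\gamma'(t)|+r(t)
\end{equation}
for every semialgebraic arc $\gamma'$ in $(E,0)$, with any parametrization. Here $\approx$ means that both sides have the same order in $t$. So $h$ takes the horn, and each wider horn around $\gamma$, to a horn of the same exponent. A bi-Lipschitz map respects all horns.

\medskip\noindent{\bf Example 1.} Let $X=\{x^2+y^2=t^{2\beta},\ t\ge0\}\subset\R^3$ with $\beta>1$. For $\gamma=(t^\beta,0,t)$ and $r=t^\beta$, the zoom is a cylinder and the reduced zoom is a circle in a plane. This horn is essential both for $(X)$ and for $(\R^3;X)$.

\medskip\noindent{\bf Example 2.} The bridge of \cite{BG} is the set $\{|x|\le t^\beta,\ y=\pm t^q,\ z=0\}\subset\R^4$, with $q>\beta\ge1$. For $\gamma=(0,t^q,0,t)$ and $r=t^q$, the reduced zoom consists of two points in a plane, so the horn is essential. The two surfaces of \cite[Example 4]{BG} coincide near their bridge but are not ambient Lipschitz equivalent. This is why our criterion asks for one homeomorphism of the whole germ, rather than for homeomorphisms of the separate zooms.

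\medskip\noindent{\bf Example 3.} Suppose that the link of a normally embedded surface $X\subset\R^4$ at distance $t$ from the origin contains a knotted piece of size $t^\beta$, $\beta>1$, as in \cite{BDMS}. The reduced zoom is a knotted line in $\R^3$. This pair is locally flat but not flat, so it is not a cone. The line itself is a cone. Thus the horn is essential for $(\R^4;X)$ but not for $(X)$.

\section{Generic slices}\label{sec:slices}

Fix an $|\R|^+$-saturated real closed field $K\supset\R$. We write $a\lesssim b$ if $|a|\le C|b|$ for some real $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. We write $a\ll b$, or $a=o(b)$, if $|a|\le\eps|b|$ for all real $\eps>0$. Let $\cO$ be the ring of finite elements and $\st:\cO\to\R$ the standard part. Real semialgebraic sets and maps are extended to $K$ without change of notation.

\emph{Lipschitz constants are always real.} A semialgebraic function that is finite at each point of a semialgebraic set has a real bound, so pointwise estimates on such sets are uniform. The standard part of a semialgebraic set is semialgebraic, of no larger dimension, and its complexity is bounded in terms of that of the set \cite{Br}. The \emph{zoom} of a system $\bE$ over $K$ at $(x,r)$, where $x\in E$ and $r>0$, is $\st((\bE-x)/r)$.

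The letter $F$ denotes the real closure in $K$ of a finitely generated extension of $\R$. An \emph{$F$-set} or \emph{$F$-map} is one that is semialgebraic over $F$. We write $F\langle x\rangle$ for the real closure of $F(x)$, and $\dim_Fx$ for its transcendence degree over $F$. By \emph{saturation} we usually mean the following fact: if an intersection of $F$-sets is covered by $F$-sets, then a finite subintersection is covered by finitely many of them. We use triangulation, Hardt triviality and definable choice freely \cite{D}.

A \emph{generic domain} of scale $r>0$ is a set of one of the forms
\[
\text{(a)}\ \ D=y_0+r\cO^k,\qquad\quad
\text{(b)}\ \ D=(y_0'+r\cO^{k-1})\times\{s>0:\ s\approx r\},
\]
such that $\dim_Fy=k$ for all $y\in D$. As $D$ is convex and meets no hypersurface defined over $F$, all its points satisfy the same formulas over $F$. So an object defined over $F\langle y\rangle$, for one $y\in D$, \emph{spreads} to an $F$-family whose members over $D$ have the same first order properties.

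Put $\omega(y)=1$, $\kappa=r$ in case (a), and $\omega(y)=y_k$, $\kappa=1$ in case (b). A vector $z$ is \emph{small} if $z\lesssim\kappa$. A map $\varphi$ on $D$ is \emph{slow} if $\omega(y)|\varphi(y)-\varphi(y')|\ll|y-y'|$ for all $y,y'\in D$.

\begin{lemma}\label{lem:slow}
{\rm(1)} An $F$-function $\varphi$ has a constant order of magnitude on $D$, and $r\nabla\varphi\lesssim\varphi$. In case {\rm(a)}, $r\nabla\varphi\ll\varphi$.

{\rm(2)} A small $F$-function on $D$ is slow.

{\rm(3)} Let $\varphi(y,z)$ be an $F$-function that is Lipschitz in $z\in K^l$ for $y\in D$, with $\varphi(y,0)$ small. Then $\varphi(\cdot,z)$ is slow for each small $z$.
\end{lemma}

\begin{proof}
(1) All $F$-functions are smooth and of constant sign on $D$. Let $\varphi\ne0$. Then $|\partial_i\varphi/\varphi|$ is monotone along the $i$-th coordinate lines. If $r\partial_i\varphi/\varphi$ were infinite at $y$, it would be infinite on a segment $y\pm ure_i$, $0\le u\le\eps$, with $\eps$ real. The values of $\varphi$ at distinct real $u$ would then have distinct orders of magnitude. But $\varphi$ satisfies on the segment a nontrivial equation $\sum a_j(u)\varphi^j=0$ with $a_j\in K[u]$, and each $a_j(u)$ has the same order for all but finitely many real $u$. This leaves finitely many orders for $\varphi$, a contradiction.

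Thus $r\nabla\varphi\lesssim\varphi$, and the order of $\varphi$ is constant by the mean value theorem. In case (a), saturation embeds $D$ in a generic domain of scale $r'\gg r$, which gives the last assertion.

(2) Case (a) follows from (1). In case (b), $\varphi$ has a real bound on $D$. If $y_k\partial_i\varphi$ were not infinitesimal at some point, it would by monotonicity stay away from $0$ on half of a coordinate line in $D$. Then $\varphi$ would exceed any real bound.

(3) We may assume that $F$ contains a small element $\tau>0$. Indeed, in case (a) fix $y\in D$ and adjoin a $\tau$ below all positive elements of $F\langle y,r\rangle$. If $P\in F[\tau,Y]$ and $P(0,\cdot)\ne0$, then $P(\tau,y')\approx P(0,y)\ne0$ on $D$ by (1). So $D$ remains generic.

The function $\varphi$ is continuous on $D\times K^l$ by \cite[Ch.~6, \S2]{D}, and it is $C^1$ on an open dense set. Suppose that $\omega|\partial_y\varphi|\ge\eps$, with $\eps>0$ real, at a point $(y,z)$ of this set with $z$ small. Choose such a point $z(y)$ by an $F$-map, with norm within $\tau$ of the infimum. Then $z(y)$ and $\varphi(y,z(y))$ are small, hence slow. This contradicts the chain rule.
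\end{proof}

An \emph{axis} is a $C^1$ $F$-map $w:U_0\to K^N$ on an open set $U_0\subset K^k$, with derivative bounded by a real constant, that is a section of a coordinate projection $\pi:K^N\to K^k$.

\begin{lemma}\label{lem:axis}
Let $p$ minimize $\dim_F$ in a ball $B=x+r\cO^N$, and let $k=\dim_Fp$. Then $p$ lies on a $k$-dimensional axis. For any such axis, $D=\pi B$ is a generic domain, $D\subset U_0$ and $w(D)\subset B$.
\end{lemma}

\begin{proof}
The point $p$ lies on a $k$-dimensional $F$-manifold. Project along coordinates corresponding to a largest minor of its tangent space at $p$, and take a suitable cell containing $p$. This gives an axis. If a segment in $D$ starting at $\pi p$ left $U_0$, then $w$ would have a limit in $B$ at the first exit point. This limit would lie in the frontier of $w(U_0)$, which has dimension less than $k$. So $D\subset U_0$ and $w(D)\subset B$. Finally, $\dim_Fy=\dim_Fw(y)\ge k$ on $D$.
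\end{proof}

The next lemma is a uniform version of a preparation statement in \cite{V1}.

\begin{lemma}\label{lem:monomial}
For $z\in K^l$, each nonzero $\eta\in F\langle z\rangle$ satisfies $\eta\approx a\prod d(z,W_i)^{\alpha_i}$, with $a\in F$, $\alpha_i\in\mathbb Q$, and $F$-sets $W_i$ at positive distance from $z$.
\end{lemma}

\begin{proof}
We use induction on $l$. Distances in a coordinate subspace are distances to cylinders, so the claim holds for $F$-functions of fewer coordinates. Thus we may assume $\dim_Fz=l$.

Write $\eta=\eta(z)$ for an $F$-function $\eta$. Let $\rho>0$ be the supremum of the radii of balls about $z$ on which $\eta$ stays within a factor $2$ of $\eta(z)$. If $\rho=\infty$, then $\eta\approx\eta(0)$. Otherwise $z+\rho\cO^l$ is not generic, by Lemma \ref{lem:slow}(1). If $z+\delta\cO^l$ is not generic for some $\delta\ll\rho$, apply Lemma \ref{lem:axis} to this ball. Then $\eta(z)\approx\eta(w(\pi z))$, a function of fewer coordinates.

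In the remaining case, no point with $\dim_F<l$ lies within $o(\rho)$ of $z$. Apply Lemma \ref{lem:axis} to $z+\rho\cO^l$, and put $\delta=|z-w(\pi z)|$ and $e=\st((z-w(\pi z))/\delta)$. Then $\delta\approx\rho\approx d(z,w(U_0))$, and $\eta(z)\approx\eta(w(\pi z)+\delta e)\in F\langle\pi z,\delta\rangle$. No $a\in F\langle\pi z\rangle$ has the order of $\delta$, since otherwise $w(\pi z)+\st(\delta/a)ae$ would lie within $o(\rho)$ of $z$. Hence each nonzero element of $F\langle\pi z,\delta\rangle$ has the order of $a\delta^\alpha$, with $a\in F\langle\pi z\rangle$ and $\alpha\in\mathbb Q$.
\end{proof}

We recall Valette's regular vector theorem \cite{V2}. For a semialgebraic family of nowhere dense sets $A_u\subset\R^l$, there is a semialgebraic family of uniformly bi-Lipschitz homeomorphisms $H_u$ of $\R^l$ such that $H_u(A_u)$ lies in the graphs of finitely many uniformly Lipschitz semialgebraic families of functions on $\R^{l-1}$. Since the constants are uniform, the theorem holds over any $F$, with real constants.

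\begin{proposition}\label{prop:transport}
Given a generic domain $D$ and $F$-sets $A^1,\dots,A^p\subset K^k\times K^l$, there is an $F$-family of maps $\Psi_{yy'}$ with the following properties. For $y,y'\in D$ they restrict to bijections of $\kappa\cO^l$ that satisfy $\Psi_{y'y''}\Psi_{yy'}=\Psi_{yy''}$, change distances by finite factors, and take $A^i_y$ to $A^i_{y'}$. Each trajectory $y'\mapsto\Psi_{yy'}z$, $z\in\kappa\cO^l$, is slow.
\end{proposition}

\begin{proof}
We use induction on $l$. Apply the regular vector theorem over $F\langle y\rangle$ to the boundaries of the $A^i_y$, normalize by $H_y(0)=0$, and spread. By Lemma \ref{lem:slow}(3), the maps $H_y^{\pm1}$ preserve small slow trajectories. So we may assume that the boundaries lie in the graphs of Lipschitz functions $\xi_j(y,z')$, $z'\in K^{l-1}$. Discard those with $\xi_j(y,0)$ not small, since their graphs miss $\kappa\cO^l$. Add the zero function, reorder so that $\xi_1\le\dots\le\xi_q$, and put $\theta_j=\xi_{j+1}-\xi_j$.

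By Lemma \ref{lem:monomial} over $F\langle y\rangle$, saturation and spreading, $K^{l-1}$ is covered by finitely many pieces, depending on $y$, on each of which $\theta_j=0$ or $\theta_j\approx a(y)\prod d(z',W_{i,y})^{\alpha_i}$. Apply the inductive hypothesis to these pieces, to the $W_i$, and to the sets of those $z'$ for which the point $(z',\xi_j)$, or the points just above or just below it, belong to $A^i$. We obtain a family $\Psi'$.

For small $z'$ we have $\theta_j(y',\Psi'_{yy'}z')\approx\theta_j(y,z')$. Indeed, $\Psi'$ preserves the orders of the distances to those $W_{i,y}$ that contain a small point. The other distances have the order of $d(0,W_{i,y})$. This order and that of $a(y)$ are constant on $D$.

Let $\Psi_{yy'}$ cover $\Psi'_{yy'}$ and take each graph to the corresponding graph. Let it be affine on the vertical segments between consecutive graphs, and a translation on the two vertical rays. The functions $\xi_j$ are Lipschitz and the gaps $\theta_j$ keep their orders. So $\Psi_{yy'}$ and its inverse are Lipschitz on each closed band, and hence on segments. A trajectory of $\Psi$ is a fixed convex combination, or a fixed translate, of trajectories on the graphs. These are slow by Lemma \ref{lem:slow}(3).
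\end{proof}

For an $F$-system $\bE$ and an axis $w$ defined on $D$, the \emph{slice} $\bE_y$ consists of the points $z\in\ker\pi$ with $w(y)+\omega(y)z\in\bE$.

\begin{corollary}\label{cor:slice}
Let $y_0\in D$, let $z_0\in E_{y_0}$ be small, and put $x_0=w(y_0)+\omega(y_0)z_0$. Let $\rho\ll r$, or just $\rho\lesssim r$ in case {\rm(a)}. Then the zoom of $\bE$ at $(x_0,\rho)$ is linearly isomorphic to the product of $\R^k$ and the zoom of $\bE_{y_0}$ at $(z_0,\rho/\omega(y_0))$. In particular, one zoom is conical if and only if the other is.
\end{corollary}

\begin{proof}
Take $\Psi$ for the slices. If $y-y_0\lesssim\rho$ and $\omega(y_0)(z-z_0)\lesssim\rho$, then
\[
w(y)+\omega(y)\Psi_{y_0y}z=x_0+(Dw(y_0)+z_0\,d\omega)(y-y_0)+\omega(y_0)(z-z_0)+o(\rho).
\]
This follows from the slowness of the trajectories and from Lemma \ref{lem:slow}(1) applied to $Dw$.
\end{proof}

\section{Lipschitz polyhedra}

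Models and polyhedra are always real, and are extended to $K$. A \emph{chart} of a system $\bE$ on a ball $B(x,r)$ is a bi-Lipschitz homeomorphism of $\bE\cap B(x,r)$ onto an open part of a model. An \emph{$L$-chart}, $L\in\mathbb N$, is a chart whose constant and complexity are at most $L$ and whose model consists of faces of the positive orthant of $\R^L$. The existence of an $L$-chart is a semialgebraic condition on $(x,r)$, and every chart gives an $L$-chart for some $L$. We use two elementary properties of a model $C\subset K^M$.

(P1) For $a\in C$ and $\rho>0$, the model coincides on $a+\rho\cO^M$ with a translate of a model whose vertex lies in this ball. To see this, write $a$ in the coordinates of a simplicial cone of $C$, and take the star of the face spanned by the coordinates that are $\gg\rho$.

(P2) Any two points of $C$ are joined by a polygonal path of length comparable to their distance. Hence the image of a chart $\varphi$ on $B(x,r)$ contains $C\cap B(\varphi x,\eps r)$ for a real $\eps>0$.

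A system is \emph{locally polyhedral} at $x$ if it has a chart of real radius at $x$. By (P1) we may assume that this chart takes finite values. By (P2), a homeomorphism between locally polyhedral systems in $\cO^N$ is bi-Lipschitz if it is so on each of finitely many closed pieces.

The theorem of Shiota and Yokoi \cite{SY} states that semialgebraically homeomorphic compact polyhedra are PL homeomorphic. We need the following known consequences.

\begin{lemma}\label{lem:haupt}
{\rm(1)} Let $h$ be a homeomorphism over $K$ between systems of compact polyhedra, which is a real PL map on a member $B$, possibly empty. Then $h$ is isotopic relative to $B$ to a real PL homeomorphism.

{\rm(2)} Homeomorphic germs of models are PL homeomorphic.

{\rm(3)} Let $\bZ$ be a real system homeomorphic to a model. For all large $c$, the system $\bZ\cap\{|x|\le c\}$ is homeomorphic to a compact polyhedral cone, with $\bZ\cap\{|x|=c\}$ going to the base.
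\end{lemma}

\begin{proof}
(1) Choose triangulations $T,T'$ of the two systems for which $h|_B$ is simplicial, and identify $B$ with $hB$. Let $\theta:|T''|\to|T|$ be a semialgebraic triangulation compatible with the simplices of $T$ and with the preimages of those of $T'$. For $\sigma\in T$, the subcomplex $\theta^{-1}\sigma$ is a PL ball, by Tarski's principle and \cite{SY}. Coning inductively, we get a PL homeomorphism $\alpha:|T''|\to|T|$ with $\alpha\theta^{-1}\sigma=\sigma$. In the same way $h\theta$ gives $\alpha':|T''|\to|T'|$, and we can take $\alpha'=\alpha$ on $\theta^{-1}B$.

Now $h=u'(\alpha'\alpha^{-1})u^{-1}$, where $u=\theta\alpha^{-1}$ and $u'=h\theta\alpha'^{-1}$ preserve all simplices and agree on $B$. We join $u$ and $u'$ to the identity by isotopies that agree on $B$, simplex by simplex. Given the isotopy on $\partial\sigma$, take its cone $c_s$, and compose it with the Alexander isotopy from the identity to $c_1^{-1}u|_\sigma$.

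(2) Triangulate a compact neighbourhood of the second vertex together with the image of a small polyhedral neighbourhood of the first. Apply (1) to both, with the vertex as a member.

(3) By Hardt triviality, the one-point compactification of $\bZ$ is obtained from $\bZ\cap\{|x|\le c\}$ by attaching a cone along $\{|x|=c\}$. After triangulation it is, by (1), PL homeomorphic to the compactification of the model, with $\infty$ going to $\infty$. Now use the uniqueness of regular neighbourhoods of $\infty$ \cite{RS}.
\end{proof}

The proof of the next lemma is a non-archimedean form of the projection formula of \cite{BDLS}.

\begin{lemma}\label{lem:walls}
Let $\bE$ be locally polyhedral at the points of a semialgebraic set $Q\subset\cO^N$, and let $f=(f_1,\dots,f_p)$ be Lipschitz on $E$ and finite on $Q$. Cover $Q$ by finitely many charts. For all $c\in\R^p$ outside a nowhere dense semialgebraic set, the following holds on a ball of real radius about each point $x\in Q$, in each of these charts containing such a ball.

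Let $I=\{j:\st f_j(x)=c_j\}$. There is a real linear space $V$ along which the model is locally invariant, and such that $Df_I|_V$, where defined, is as close as we wish to a fixed real isomorphism $V\to\R^I$.

Consequently, near $x$ the system is a bi-Lipschitz product with the $f_j$, $j\in I$, as coordinates on one factor. It remains locally polyhedral when the members $\{f_j\le c_j\}$ and $\{f_j\ge c_j\}$ are added.
\end{lemma}

We call such values $c$ \emph{regular}.

\begin{proof}
In a chart, extend $f$ to a Lipschitz map on $K^M$. Let $\bar f=\st f$ and $\Lambda=\st\{(x,Df(x))\}$. Take a complete fan that subdivides the model. We claim that its open cones can be partitioned into $C^1$ cells $S$ such that $\bar f|_S$ is $C^1$ and $A|_{T_aS}=d(\bar f|_S)_a$ whenever $a\in S$ and $(a,A)\in\Lambda$.

By descending induction on dimension, it suffices to show that the equality cannot fail on an open subset of a cell. If it did, there would be a real semialgebraic arc $(a(u),A(u))$ in $\Lambda$ with $Aa'\ne(\bar f\circ a)'$. By definable choice there is an arc $x(u)$ over $K$ with $\st(x(u),Df(x(u)))=(a(u),A(u))$ for real $u$. The functions $x-a$ and $f\circ x-\bar f\circ a$ are infinitesimal at real $u$. Their derivatives are piecewise monotone, so they too are infinitesimal at all but finitely many real $u$. The chain rule gives a contradiction.

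By Sard's theorem, for generic $c$ each $c_I$ is a regular value of each $\bar f_I|_S$. For $a=\st x\in S$, choose $V\subset T_aS$ on which $d\bar f_I$ is an isomorphism. The required estimate holds on all infinitesimal balls about $a$, hence on a real ball. The map formed by $f_I$ and the projection along $V$ is then a bi-Lipschitz change of coordinates.
\end{proof}

\begin{proposition}\label{prop:poly}
A locally polyhedral system $\bE$ in $\cO^N$ is bi-Lipschitz homeomorphic to a system of compact polyhedra.
\end{proposition}

\begin{proof}
We use induction on $\dim E$.

\step{1} Cover $E$ by finitely many balls $B(a_i,\eps_i)$ of real radii, with charts on $B(a_i,4\eps_i)$. Put $f_i=|x-a_i|$, and take a regular $c$ with $\eps_i<c_i<2\eps_i$. Let $\Phi_i$ be the maximum of $f_i-c_i$ and the functions $c_j-f_j$, $j<i$. The sets $Q_i=\{\Phi_i\le0\}$ cover $E$, and they meet only along the sets $\Gamma_i=\{\Phi_i=0\}$. We show that $(Q_i;\Gamma_i)$, with the traces of the members, is bi-Lipschitz homeomorphic to a polyhedral system in which $\Gamma_i$ is locally PL collared.

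Work in the $i$-th chart and drop the index. By Lemma \ref{lem:walls}, $\st\Gamma$ is covered by finitely many real balls $B_\nu$, with real vectors $v_\nu$, such that on $3B_\nu$ the model is invariant along $v_\nu$ and $\partial_{v_\nu}\Phi\ge1$. Mollify $\st\Phi$ and interpolate on a fine regular grid. This gives a real PL function $g$, arbitrarily close to $\Phi$, with $\partial_{v_\nu}g\ge3/4$ on $2B_\nu$.

Let $\chi_\nu$ be a real semialgebraic Lipschitz partition of unity near $\st\Gamma$, subordinate to the $B_\nu$. Put $\Phi^\nu=\Phi+(\chi_1+\dots+\chi_\nu)(g-\Phi)$. If $g$ is close enough to $\Phi$, then $\Phi^{\nu-1}$ and $\Phi^\nu$ both increase at rate at least $1/2$ along $v_\nu$ on $2B_\nu$, and they agree outside $B_\nu$. Moving points along $v_\nu$ therefore gives a bi-Lipschitz automorphism of the model that carries one function to the other. The last of the $\Phi^\nu$ equals $g$ near its zero set. This proves the assertion.

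\step{2} Triangulate this polyhedral system. Let $v_1,\dots,v_s$ be the vertices and $\lambda_j$ the barycentric coordinates. Put $g_j=\lambda_j-\max_{u>j}\lambda_u$, with $g_s=\lambda_s$. For small real $b_j>0$, the sets
\[
R_j=\{g_j\ge b_j,\ \ g_u\le b_u\text{ for }u<j\}
\]
cover $Q$. Each $R_j$ lies in the open star of $v_j$, and all its inequalities become strict as a point of $R_j$ moves towards $v_j$. So $R_j$ is a cone neighbourhood of $v_j$. Let $\partial R_j$ be the union of its base and $R_j\cap\Gamma$.

If $v_j\notin\Gamma$, then $R_j$ is a cone over $\partial R_j$, compatibly with the members. If $v_j\in\Gamma$, the collar and the uniqueness of cone neighbourhoods give $R_j\cong(R_j\cap\Gamma)\times[0,1]$. This is again a cone over $\partial R_j$, with vertex $(v_j,1/2)$.

\step{3} Cut $Q_1,Q_2,\dots$ in this way, one after another. Each time extend the $g_j$ to Lipschitz functions on $E$, and choose $b$ regular for the system formed by all the sets constructed so far. Then $E$ is a union of pieces $R$, each bi-Lipschitz homeomorphic to a cone over $\partial R$, that meet only along the sets $\partial R$. The union of the $\partial R$, with these sets and the traces of the $X_i$ as members, is locally polyhedral and has smaller dimension. Map it to a polyhedral system by the inductive hypothesis, and extend the map over each $R$ by coning.
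\end{proof}

\begin{corollary}\label{cor:straight}
Let $h:P\to P'$ be a homeomorphism of locally polyhedral systems in $\cO^N$, and let $B$ be a member of $P$. Suppose that $h$ is bi-Lipschitz on a neighbourhood of $B$ of real radius, and that $h^{-1}$ is bi-Lipschitz on such a neighbourhood of $hB$. Then $h$ is isotopic relative to $B$ to a bi-Lipschitz homeomorphism.
\end{corollary}

\begin{proof}
Let $H$ and $H'$ be Lipschitz extensions of $h|_B$ and of its inverse. Glue $P$ and $P'$ along $B$ by the embeddings
\[
x\mapsto(x,Hx,d(x,B)),\qquad x'\mapsto(H'x',x',-d(x',hB)),
\]
or take their disjoint union if $B=\emptyset$. Near $B$ the union is bi-Lipschitz homeomorphic to the double of $P$ along $B$, so it is locally polyhedral. Proposition \ref{prop:poly} identifies $P$ and $P'$ with polyhedra that share the subpolyhedron $B$, on which $h$ is the identity. Now apply Lemma \ref{lem:haupt}(1).
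\end{proof}

\section{Germs without essential horns}

\begin{proposition}\label{prop:chart}
Let $\bE$ be a system in $K^N$, $x_0\in E$ and $R>0$.

{\rm(1)} If $\bE$ has a chart on $B(x_0,R)$, its zooms at $(x_0,r)$ with $r\ll R$ are conical.

{\rm(2)} If all its zooms at $(x,r)$ with $x-x_0\lesssim R$ and $r\lesssim R$ are conical, then $\bE$ has a chart on $B(x_0,R)$.
\end{proposition}

\begin{proof}
(1) By (P1) and (P2), the zoom is bi-Lipschitz homeomorphic to a model. It suffices to show that a factor $\R$ can be cancelled from such a homeomorphism $\varphi:\R\times\bZ\to C$. Fix $z_0\in Z$ and put
\[
\psi(y,z)=\lim_{s\to+\infty}\big(\varphi(s+y,z)-\varphi(s,z_0)\big).
\]
By (P1), $\psi$ is a bi-Lipschitz map onto a translate $C'$ of a model. It satisfies $\psi(y,z)=\psi(0,z)+yv$, where $v=\lim\partial_s\varphi(s,z_0)\ne0$. So it induces a bi-Lipschitz homeomorphism $\bZ\to C'/\R v$, and the target is a translate of a model.

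(2) We use induction on $N$. Normalize so that $x_0=0$ and $R=1$, and let $\bE$ be defined over $F$. A conical zoom is itself homeomorphic to a model. Fix a real $c_0>2$ such that Lemma \ref{lem:haupt}(3) holds for the zoom at $(0,1)$ and all $c>c_0-1$. Put $E_0=\{x\in E:\st|x|\le c_0\}$.

\step{1} Let $x\in E$ and $r$ be finite, and suppose that $x+r\cO^N$ contains no point of $F^N$. Lemma \ref{lem:axis} gives an axis of dimension $k\ge1$. By Corollary \ref{cor:slice} and the inductive hypothesis, the slice through $x$ has charts about $x$ of all radii $\lesssim r$. By Proposition \ref{prop:transport}, $\bE\cap(x+r\cO^N)$ is the product of $D$ and the small part of this slice. So $\bE$ has a chart on $B(x,r)$.

By saturation, there are a finite set $\Sigma\subset F^N$ and a real $\eps>0$ such that
\begin{equation}\label{eq:sigma}
\bE\text{ has a chart on }B(x,\eps\,d(x,\Sigma))\text{ for all }x\in E_0\setminus\Sigma .
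\end{equation}
Replacing the points of $\Sigma$ by nearest points of $E$, we may assume $0\in\Sigma\subset E$.

\step{2} Let $p\in\Sigma\cap E_0$, and put $\Lambda_s=((\bE-p)/s)\cap\{|x|=1\}$. Suppose that $s\in(0,1]$ has an order of magnitude not represented in $F$. Then $d(x,\Sigma)\approx s$ whenever $|x-p|\approx s$. By \eqref{eq:sigma}, Lemma \ref{lem:walls} and Proposition \ref{prop:poly}, $\Lambda_{cs}$ is bi-Lipschitz homeomorphic to a polyhedral system $\Lambda$ for some real $c>0$.

Choose this homeomorphism over $F\langle s\rangle$, and spread it over the generic domain $\{s'>0:s'\approx s\}$. We get uniformly bi-Lipschitz maps $\varphi_{s'}:\Lambda\to\Lambda_{s'}$. By Lemma \ref{lem:slow}(3), $s'\varphi_{s'}(\theta)$ is locally $2$-Lipschitz in $s'$. These properties persist on an $F$-interval containing $s$. Over this interval, $(s',s'\theta)\mapsto p+s'\varphi_{s'}(\theta)$ is a bi-Lipschitz map of a truncated cone over $\Lambda$ onto an annulus of $\bE$ about $p$.

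By saturation, there are radii $0=r_0<r_1\ll\dots\ll r_q=1$ in $F$ and a real $C$ such that all the annuli
\[
\bE\cap\{Cr_j\le|x-p|\le r_{j+1}/C\},\qquad p\in\Sigma\cap E_0,\quad 0\le j<q,
\]
are truncated cones in this sense. For $j=0$ they are full cones.

\step{3} We prove by induction on $j\ge1$ that each $p\in\Sigma\cap E_0$ has a chart of radius $\approx r_j$. For $j=1$ this was shown in Step 2. Assume it for $j$. With \eqref{eq:sigma}, it gives a chart of radius $\approx r_j$ at every point of $E_0$.

Suppose $j<q$, and let $\bZ$ be the zoom at $(p,r_j)$. Take a large regular value $c>C$ of $|x|$ on $(\bE-p)/r_j$. Let $P$ be the part of this system in the closed ball of radius $c$, with its boundary sphere as an extra member. By Proposition \ref{prop:poly}, $P$ is bi-Lipschitz homeomorphic to a polyhedral system. Taking standard parts, we see that this polyhedral system is homeomorphic to $\st P$. By the product structure along the sphere, $\st P$ is $\bZ\cap\{|x|\le c\}$ with its boundary sphere. Parts (3) and (1) of Lemma \ref{lem:haupt} now show that $P$ is bi-Lipschitz homeomorphic to the cone over its boundary sphere.

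Extend the parametrization of the next annulus over this cone by coning. The result is bi-Lipschitz, by (P2) near the common sphere. It gives a chart of radius $r_{j+1}/C$ at $p$.

Finally, the same argument with $j=q$, $p=0$ and a regular $c\in(c_0-1,c_0)$ gives a chart on $B(0,1)$.
\end{proof}

\begin{remark}\label{rem:transfer}\rm
Horns are the infinitesimal pairs $(x,r)$ over the field $\R\langle t\rangle$ of germs of semialgebraic functions. For a real system, conicality of the zoom at $(x,r)$ is a first order property in the language of real closed valued fields over $\R$. Indeed, the zooms have bounded complexity, so they belong to one semialgebraic family. The conical members of this family form a semialgebraic subfamily, by Hardt triviality applied to their reductions. The theory of real closed fields with a proper convex valuation ring is model complete \cite{CD}. So the absence of essential horns, and condition \eqref{eq:respect} for essential horns, imply the same statements for infinitesimal points and radii over $K$.
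\end{remark}

\begin{theorem}\label{thm:poly}
A germ of a real system is bi-Lipschitz homeomorphic to a germ of a model if and only if it has no essential horns. A compact real system is bi-Lipschitz homeomorphic to a system of polyhedra if and only if it has no essential horns at any point.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:chart}(1). If there are no essential horns, Remark \ref{rem:transfer} and Proposition \ref{prop:chart}(2) give an $L$-chart of infinitesimal radius at the origin. By Tarski's principle there is a real one. The compact case then follows from Proposition \ref{prop:poly} and Tarski's principle.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:main}
Two germs of real systems $(\bE,0)$ and $(\bE',0)$ are bi-Lipschitz homeomorphic if and only if there is a homeomorphism $h:(\bE,0)\to(\bE',0)$ such that $h$ respects the essential horns of $\bE$ and $h^{-1}$ respects those of $\bE'$.

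For $\bE=(\R^n;X)$ and $\bE'=(\R^n;Y)$, this is a criterion for the ambient Lipschitz equivalence of $X$ and $Y$. For $\bE=(X)$ and $\bE'=(Y)$, it is a criterion for their outer equivalence.
\end{theorem}

We deduce the theorem from the following statement.

\begin{proposition}\label{prop:main}
Let $h:(\bE,0)\to(\bE',0)$ be a homeomorphism. Let $\mu$ be a continuous semialgebraic function with $0\le\mu(x)\le|x|$ such that, uniformly near $0$,
\begin{equation}\label{eq:coarse}
|hx-hx'|+\mu(x)\approx|x-x'|+\mu(x)\approx|x-x'|+\mu(x').
\end{equation}
Suppose that for each infinitesimal $x$ with $\mu(x)>0$, the systems $\bE$ and $\bE'$ have charts of radius $\approx\mu(x)$ at $x$ and $hx$, respectively. Then there is a bi-Lipschitz homeomorphism $g:(\bE,0)\to(\bE',0)$ with $|g-h|\lesssim\mu$.
\end{proposition}

\begin{proof}
Choose compact representatives on which \eqref{eq:coarse} holds. In this proof $F=\R$.

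\step{1} We pass to the hyperbolic space. For a large constant $C$, put
\begin{gather*}
m(x)=\min_p\big(|x-p|+\mu(p)\big),\qquad m'(u)=\min_p\big(|u-hp|+\mu(p)\big),\\
q_i(u)=\min_p\big(p_i+C|u-hp|+C\mu(p)\big),
\end{gather*}
where $p$ runs over $E$. These functions are Lipschitz. By \eqref{eq:coarse}, $m\approx\mu\approx m'\circ h$ and $|q(hx)-x|\lesssim\mu(x)$. In the same way we get a Lipschitz map $q'$ with $|q'-h|\lesssim\mu$. Re-embed the two systems by $x\mapsto(x,q'x,m(x))$ and $u\mapsto(qu,u,m'(u))$.

Both systems now lie in one half-space $\{x_N\ge0\}$, with $\mu\approx x_N$. The map $h$ fixes the points with $x_N=0$ and moves the other points by a bounded hyperbolic distance. We shall modify $h$ finitely many times, keeping this property.

From now on ``distance'' means hyperbolic distance. Its hyperbolic cosine $\delta(x,x')=1+|x-x'|^2/(2x_Nx'_N)$ is semialgebraic, so real bounds on distances make sense over $K$. A \emph{galaxy} is a class of points at finite distance from one another. We consider only galaxies of infinitesimal points.

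The \emph{distortion} of a pair $x\ne x'$ is the larger of $|hx-hx'|/|x-x'|$ and its reciprocal. Let $\lambda(x)$ be its supremum over $x'$, and call $x$ \emph{bad} if $\lambda(x)$ is not finite. Let $M$ bound the displacement of $h$. The distortion is uniformly bounded on pairs at distance at least $2M+1$, and on pairs with $x_N=0$. It suffices to remove all infinitesimal bad points, since then $\lambda$ is bounded near $0$.

\step{2} Let $\cG$ be the galaxy of a point $x$, and put $r=x_N$. Let $k_0$ and $k_1$ be the minima of $\dim_\R$ on $x+r\cO^N$ and on $\cG$. Changing the last coordinate of a point shows that $k_0\le k_1\le k_0+1$. Call $k_0+k_1$ the \emph{level} of $\cG$ and of its points. The level is positive, since $\cG$ contains no real point. The condition that the level be at least $\ell$ defines an intersection of $\R$-sets.

An axis of \emph{level $2k$} is a $k$-dimensional axis with $w_N>0$ whose projection omits $x_N$. An axis of \emph{level $2k-1$} has the form $w(y',s)=(w'(y'),s)$, $s>0$, where $w'$ is a $(k-1)$-dimensional axis in $K^{N-1}$. The points of an axis of level $\ell$ have level at most $\ell$.

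Each galaxy of level $\ell$ meets an axis of level $\ell$. To see this, apply Lemma \ref{lem:axis} to $x+r\cO^N$, taking $p\in\cG$ if $k_1=k_0$. The projection omits $x_N$, since $D$ is generic and the ball meets $\{x_N=0\}$. If $k_1=k_0$, keep the part of this axis where $w_N>0$. Otherwise replace its last coordinate by a free variable.

Conversely, suppose that a point $w(y)$ of an axis of level $\ell$ has level $\ell$. Call such a $y$ \emph{admissible}, and let $\cG$ be the galaxy of $w(y)$. Lemmas \ref{lem:axis} and \ref{lem:slow}(1) show that $D=\pi\cG$ is a generic domain of scale $r=w_N(y)$, and that $w(D)\subset\cG$. The domain has type (a) for even $\ell$ and type (b) for odd $\ell$.

The \emph{tube} $T(c)$ of an axis is the set of points $x\in E$ at distance at most $c$ from $w(\pi x)$. We argue by descending induction on $\ell$, and assume that there are no bad points of level greater than $\ell$. By saturation, for some real $L$ the infinitesimal points with $\lambda>L$ lie in finitely many tubes of axes of level at most $\ell$. So it suffices to prove the following claim and apply it to the tubes of level $\ell$ in turn.

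\medskip
\emph{Suppose there are no bad points of level greater than $\ell$, and let $T(c)$ be a tube of an axis of level $\ell$. Then $h$ can be modified so that $T(c)$ contains no bad points of level $\ell$, and no new bad points of level at least $\ell$ appear.}
\medskip

In Steps 3 and 4 we fix an admissible $y$, with its $\cG$, $D\subset K^k$ and $r$, and we correct $h$ on $\cG$. Recall that a real constant valid over one point of $D$ is valid over all of $D$.

\step{3} We first make $h$ preserve the slices. The axes of the finitely many tubes covering $\{\lambda>L\}$ have dimension at most $k$. Over $D$ they therefore consist of finitely many sections of $\pi$. By Lemma \ref{lem:slow}(1), each section either misses $\cG$ or stays at bounded distance from $w$. Hence there is a real $c_1\ge c$ such that $\lambda\le L$ on $(E\cap\cG)\setminus T(c_1)$.

Choose $c_2$ such that $T(c_2)$ contains all points of $E$ within distance $2M+1$ of $T(c_1+4)\cap\cG$. Let $\chi(x)\in[0,1]$ be a real PL function of $\delta(x,w(\pi x))$ that equals $1$ on $T(c_2)$ and $0$ outside $T(c_2+1)$.

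Apply Proposition \ref{prop:transport} to the sets
\[
\big\{\big((x-w(y))/\omega(y),\ (hx-w(y))/\omega(y)\big):\ x\in E,\ \pi x=y\big\},
\]
and to the corresponding sets for the members. This partitions $E\cap\cG$ into trajectories $x(y)$, $y\in D$. Along each of them the distance to $w(y)$ changes only infinitesimally, and
\[
b(y)=\chi(x(y))\,\frac{\pi hx(y)-y}{\omega(y)}
\]
is small and slow. For the graph metric $d_h(x,\tilde x)=|x-\tilde x|+|hx-h\tilde x|$ and any two trajectories, we have
\begin{equation}\label{eq:product}
d_h(x(y),\tilde x(y'))\approx|y-y'|+d_h(x(y_0),\tilde x(y_0)).
\end{equation}

For a function $\tau$ with values in $[0,1]$, define on each trajectory
\[
S_\tau(y)=y+\tau(y)\omega(y)b(y),\qquad \sigma_\tau(x(y))=x(S_\tau y).
\]
We compare $S_\tau$ with the affine map
\begin{equation}\label{eq:affine}
y\mapsto y+\tau(y_0)\omega(y)b(y_0).
\end{equation}
In case (a), this is a translation by at most a fixed multiple of $w_N(y_0)$. In case (b), it is a triangular linear map with bounded entries, and its last diagonal entry lies in $[e^{-M},e^M]$. In both cases it is a uniformly bi-Lipschitz bijection of $D$.

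Take $\tau\equiv1$. Then $S_1$ differs from \eqref{eq:affine} by a map that vanishes at $y_0$ and has infinitesimal difference quotients. Hence $S_1$ changes Euclidean distances by finite factors, and it maps $D$ onto $D$ by the Brouwer fixed point theorem. The map $\chi\cdot(\pi h-\pi)$ has finite difference quotients for $d_h$. So by \eqref{eq:product}, $\sigma_1$ is a bijection of $E\cap\cG$ that changes $d_h$ by finite factors.

Put $h_1=h\sigma_1^{-1}$. By construction, $\pi h_1=\pi$ on $\sigma_1T(c_2)$. Suppose that $\sigma_1x\notin T(c_1+1)$. Then $\lambda\le L$ at both $x$ and $\sigma_1x$. For all $x'\in E\cap\cG$ we get
\[
|\sigma_1x-\sigma_1x'|\approx d_h(\sigma_1x,\sigma_1x')\approx d_h(x,x')\approx|hx-hx'|.
\]
Thus $h_1$ has finite distortion on all pairs in $\cG$ with one point outside $T(c_1+1)$.

\step{4} Now we straighten $h_1$ in the slices. By the hypothesis and Proposition \ref{prop:chart}(1), the zooms of $\bE$ and $\bE'$ at points of $\cG$ and radii $\ll r$ are conical. By Corollary \ref{cor:slice}, the same holds for their intersections with $\pi^{-1}(y)$. By Proposition \ref{prop:chart}(2), these intersections have charts of all radii $\ll r$ at points of $\cG$. By saturation they have charts of radius $\approx r$. Translate by $-w(y)$ and rescale by $1/r$, so that they become locally polyhedral.

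Choose $c_3\in(c_1+2,c_1+3)$ with $\cosh c_3$ a regular value of $\delta(\cdot,w(y))$. Let $P=T(c_3)\cap\pi^{-1}(y)$, and let $B\subset P$ be the set of points at distance exactly $c_3$ from $w(y)$. Then $(P;B)$ is locally polyhedral.

So is $(h_1P;h_1B)$. Indeed, by the choice of $c_2$, a point of $E'\cap\pi^{-1}(y)$ within distance $1$ of $h_1P$ has the form $hx$ with $x\in T(c_2)$. It is therefore the image under $h_1$ of the point $\sigma_1x\in\pi^{-1}(y)$. Hence the boundary of $h_1P$ in $E'\cap\pi^{-1}(y)$ lies in $h_1B$. By Step 3, $h_1$ is a bi-Lipschitz identification of the two slices near $B$ and $h_1B$.

Corollary \ref{cor:straight} gives an isotopy $\vartheta_s$ of $P$ relative to $B$, with $\vartheta_0$ the identity and $h_1\vartheta_1$ bi-Lipschitz. Choose it over $\R\langle y\rangle$, spread it over $D$, and extend it by the identity outside $T(c_3)$. It is continuous in $y$ by \cite[Ch.~6, \S2]{D}. Put $g=h_1\vartheta_1$.

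We check that $g$ has finite distortion on all pairs in $\cG$. For pairs in $T(c_3)$, apply Lemma \ref{lem:slow}(3) to Lipschitz extensions of the maps that $g^{\pm1}$ induce on the slices. Outside $T(c_3)$ and on its boundary, $g=h_1$. Let a pair have one point of each kind. All Euclidean distances in $\cG$ are $\lesssim r$, so we may assume that the two points, or their images, are within $o(r)$ of each other. By (P2) they are joined in $E$, or in $E'$, by a path of comparable length. Splitting this path at a point of the boundary of $T(c_3)$, or of its image, gives the required estimate.

\step{5} It remains to patch these corrections. For a real $A$, let $Q(y)$ be the set of $y'$ with $|y'-y|\le Aw_N(y)$ and, in case (b), $y'_k\ge y_k/A$. The maps $\sigma_\tau$ move points by a distance bounded independently of $\tau$.

Take $A$ large, and then take a small real $\eps>0$. Suppose that on $Q(y)$ the Lipschitz constants of $\tau$ and $b$ are at most $\eps/w_N(y)$ and $\eps/\omega(y)$. Comparison with \eqref{eq:affine} for $y_0=y$ shows that $S_\tau$ is injective on $Q(y)$ and takes the value $y$ there. Moreover, let $x\in T(c_2+1)$ lie over $y$. Any point with the same image as $x$ under $\sigma_\tau$ lies over $Q(y)$, on the trajectory of $x$.

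For suitable real constants, every $y\in D$ satisfies the following semialgebraic conditions.
\begin{itemize}
\item Over $Q(y)$, the axis is defined and $w_N$ is comparable to $w_N(y)$. The trajectories through $T(c_2+2)$ are defined, are continuous in their initial points, satisfy the composition rule, and preserve the members. The bounds just used hold for $b$, for the maps \eqref{eq:affine} and for the displacement.
\item Near the fibre over $y$, $\vartheta$ is a continuous family of isotopies of the sets $P$ relative to the sets $B$.
\item The map $g=h\sigma_1^{-1}\vartheta_1$ is defined and has distortion at most $L'$ on all pairs $x,x'$ with $x\in T(c_2+2)\cap\pi^{-1}(y)$ and $x'$ within distance $2M'+1$ of $x$. Here $M'$ bounds the displacement of $g$.
\end{itemize}
So these conditions hold on an open $\R$-set $U\supset D$. By saturation, finitely many such sets $U$, each with its own constants and maps, contain all admissible points. Shrinking them, we make them disjoint. No admissible point is lost, since boundaries of $\R$-sets contain none.

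For $y\in U$, let $J(y)$ be the infimum of $\delta(w(y),\cdot)$ over the frontier of $w(U)$ in $\{x_N>0\}$. Put $\tau=\nu\circ J$ on $U$, and $\tau=0$ outside the sets $U$. Here $\nu$ is a real PL function that vanishes on a long initial interval, equals $1$ near $\infty$, and has $|u\nu'(u)|$ sufficiently small. The function $\log J$ is $1$-Lipschitz for the distance between points of the axis. Hence, whenever $\tau(y)>0$, we have $Q(y)\subset U$, and $\tau$ has the required Lipschitz constant on $Q(y)$.

Therefore $\sigma_\tau$, extended by the identity, is a bijection of $\bE$. So is $\vartheta_\tau(x)=\vartheta_{\tau(\pi x)}(x)$. Both maps are the identity near any point with $x_N>0$ over the boundary of a set $U$. They are continuous at $\{x_N=0\}$ because their displacement is bounded. Thus they are homeomorphisms of the compact system $\bE$. Replace $h$ by $h\sigma_\tau^{-1}\vartheta_\tau$.

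Galaxies of level greater than $\ell$ miss the tubes, so nothing changes there. A galaxy of level $\ell$ that meets the tubes projects onto a generic domain contained in one set $U$. The frontier of $w(U)$ has dimension less than $k$, so it misses this galaxy, and $\tau=1$ on the domain. By the third condition, the galaxy now has no bad points in $T(c_2+2)$. Outside this tube $h$ is unchanged, so no new bad points appear. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is clear. If neither germ has an essential horn, sufficiency follows from Theorem \ref{thm:poly} and Lemma \ref{lem:haupt}(2). Assume that there is an essential horn. By Remark \ref{rem:transfer},
\begin{equation}\label{eq:K}
|hp-hu|+s\approx|p-u|+s\quad\text{for all infinitesimal }u\in E,
\end{equation}
whenever $p,s$ are infinitesimal and the zoom of $\bE$ at $(p,s)$, or of $\bE'$ at $(hp,s)$, is not conical. Given $u\ne0$, we can take $p$, $hp$ and $s$ much smaller than $u$ and $hu$. So \eqref{eq:K} also holds for $p=0$, $s=0$.

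Let $a_L(x)$ be the supremum of the $\rho\le|x|$ for which $\bE$ has an $L$-chart on $B(x,\rho)$, or $0$ if there is none. Define $a'_L$ for $\bE'$ in the same way. These semialgebraic functions are $1$-Lipschitz and increase with $L$. Put $\mu_L=\min(a_L,a'_L\circ h)$, and write $d=|x-x'|$, $d'=|hx-hx'|$. We claim that for some $L$, near the origin,
\[
d'\le L(d+\mu_L(x))\quad\text{and}\quad d\le L(d'+\mu_L(x)).
\]

Otherwise, saturation gives infinitesimal $x,x',\rho$ with
\[
\min(d,d')+\mu_L(x)\ll\rho\ll\max(d,d')\quad\text{for all }L.
\]
By symmetry we may assume that $a_L(x)\ll\rho$ for all $L$. Then either $|x|\lesssim\rho$, or there is no chart on $B(x,\rho)$. In the second case Proposition \ref{prop:chart}(2) gives a zoom that is not conical. In both cases \eqref{eq:K} holds for some $p$ and $s$ with $|x-p|+s\lesssim\rho$. Taking $u=x$, we get $|hx-hp|\lesssim\rho$. So one of $|x'-p|$ and $|hx'-hp|$ is $\lesssim\rho$, and by \eqref{eq:K} both are. Hence $\max(d,d')\lesssim\rho$, a contradiction.

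Since $\mu_L(x')\le\mu_L(x)+\max(d,d')$, the claim gives \eqref{eq:coarse} for $\mu=\mu_L$. Now apply Proposition \ref{prop:main}.
\end{proof}

\begin{theorem}\label{thm:ext}
A bi-Lipschitz homeomorphism $f:(X,0)\to(Y,0)$ of closed semialgebraic germs in $\R^n$ extends to a bi-Lipschitz homeomorphism of $(\R^n,0)$ if and only if it extends to a homeomorphism $h$ of $(\R^n,0)$ such that, for some constant $C$,
\[
C^{-1}|x-p|\le|hx-hp|\le C|x-p|\quad\text{for all }x\in\R^n,\ p\in X\text{ near }0.
\]
\end{theorem}

\begin{proof}
Necessity is clear. Given $h$, put $\mu(x)=d(x,X)$. Comparing $x$ and $x'$ with a point of $X$ nearest to $x$, we obtain \eqref{eq:coarse}. Also $d(hx,Y)\approx\mu(x)$. The balls that miss $X$, or $Y$, carry the required charts. Proposition \ref{prop:main} gives a bi-Lipschitz map $g$ that agrees with $h$ on $\{\mu=0\}=X$.
\end{proof}

\begin{corollary}
Let $(X,0)\subset\R^n$ be outer bi-Lipschitz equivalent to a polyhedral cone of dimension at most $n-3$. If $Y$ is outer bi-Lipschitz equivalent and ambient topologically equivalent to $X$, then it is ambient Lipschitz equivalent to $X$.
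\end{corollary}

\begin{proof}
Let $(\R^a;Z)$ be a reduced zoom of $(\R^n;X)$ or of $(\R^n;Y)$, with $Z\ne\emptyset$. Then $\dim Z\le a-3$, and $Z$ is homeomorphic to a model by Theorem \ref{thm:poly}. Triangulate a large ball of $\R^a$ compatibly with $Z$. By Lemma \ref{lem:haupt}, we get a PL ball containing a PL cone that meets the boundary exactly in its base. Lickorish's theorem \cite{L} states that, in codimension at least three, such a pair is PL homeomorphic to the cone over its boundary pair. By Hardt triviality outside the ball, $(\R^a;Z)$ is homeomorphic to a model. Thus there are no essential horns, and Theorem \ref{thm:main} applies to any ambient homeomorphism.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm:main} is a criterion and does not provide a list of normal forms. It characterizes semialgebraic equivalence, which is the relation used in \cite{BBG}. For equivalence by arbitrary bi-Lipschitz maps, as in \cite{BG}, it gives a sufficient condition, and we make no claim of necessity.
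\end{remark}

\end{document}
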